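\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ch}{\mathbin{{}^{\frown}}}
\newcommand{\nx}{{\bigcirc}}
\newcommand{\Until}{\mathbin{\mathcal U}}
\newcommand{\A}{\mathsf A}
\newcommand{\E}{\mathsf E}
\newcommand{\Df}{\Diamond_{\mathrm f}}
\newcommand{\Bf}{\Box_{\mathrm f}}
\newcommand{\True}{\mathit{true}}
\newcommand{\False}{\mathit{false}}
\newcommand{\Skip}{\mathit{skip}}
\newcommand{\More}{\mathit{more}}
\newcommand{\Empty}{\mathit{empty}}
\newcommand{\Finite}{\mathit{finite}}
\newcommand{\Inf}{\mathit{inf}}
\newcommand{\Ag}{\mathit{Ag}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\Post}{\mathit{Post}}
\newcommand{\Init}{\mathit{Init}}
\newcommand{\f}{\varphi}

\title{A Finite Complete Axiom System for\\
Interval Temporal Logic with Strategy Quantifiers}
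\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Propositional Interval Temporal Logic (PITL)} describes one run of a
system by sequential composition and iteration. We extend it with quantifiers
over the strategies of a fixed finite set of agents. The extension contains
CTL$^*$, ATL$^*$ and one-goal Strategy Logic, and it permits every
omega-regular goal. We prove that it is completely axiomatised by finitely
many schemes, with modus ponens and generalisation as the only inference
rules. In particular, no rule introduces auxiliary variables. Apart from
linear-time and basic modal axioms, two principles suffice: a player may switch
strategies after an interval, and may repeat a strategy. The proof converts a
winning strategy in a finite game into a deduction in which interval formulas
carry the necessary memory.
\end{abstract}

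\section{Introduction}

Strategies are usually described in stages. One plays in a certain way until
something has been achieved, and then changes course or starts again.
\emph{Interval Temporal Logic} has operators for exactly these constructions,
namely \emph{chop} for sequential composition and \emph{chop-star} for
iteration. Moszkowski~\cite{Mos12} gave a complete axiom system for its
propositional version PITL with infinite time. That system concerns a single
run and has a rule for auxiliary variables. He argued that intervals are a
natural basis for deduction, and proposed applying them to point-based logics.

Among point-based logics, those for branching time and games have been
especially hard to axiomatise. Reynolds' system for CTL$^*$~\cite{Rey01} has an
elaborate auxiliary-variable rule and a long completeness proof. The logic
ATL$^*$~\cite{AHK02} replaces path quantifiers by the abilities of coalitions.
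\emph{One-goal Strategy Logic}, SL[1G]~\cite{MMPV14,MMPV17}, goes further by
permitting arbitrary alternation of quantifiers over strategies and the sharing
of strategies between agents. Both are decidable~\cite{Sch08,MMPV17}, but we
know of no published complete axiom system for either. The system of Goranko
and van Drimmelen~\cite{GvD06} covers ATL, where a goal has only one temporal
operator.

We show that the difficulty disappears when goals are interval formulas. Let
\emph{Strategic PITL} be PITL together with \emph{until} and the quantifiers
$Q$ of SL[1G]. Our main result, Theorem~\ref{main}, is a complete axiom system
for this logic with finitely many schemes and no rules except modus ponens and
generalisation. Its two characteristic axioms are
\begin{gather*}
 Q\bigl((\f\ch Q\psi)\lor\chi\bigr)\;\to\;Q\bigl((\f\ch\psi)\lor\chi\bigr),\\
 w\land\A\Box\Bigl(w\to Q\bigl(((\f\land\More)\ch w)\lor\psi\bigr)\Bigr)
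 \;\to\;Q\bigl(\f^\omega\lor(\f^\star\ch\psi)\bigr).
\end{gather*}
The first concerns switching strategies and the second concerns repeating one.
The second is a game version of Moszkowski's induction axiom for chop-omega.
Every valid formula of CTL$^*$, ATL$^*$ and SL[1G] is a theorem of the system
as it stands, without translation, although its deduction may use intervals.

Section~\ref{logic} presents the logic, the axioms and the main theorem.
Section~\ref{linear} deals with formulas without quantifiers, and
Section~\ref{quant} derives the rules we need for quantifiers.
Section~\ref{game} defines a satisfiability game, from which
Section~\ref{deduce} extracts deductions. Sections~\ref{obs}--\ref{future}
discuss the proof, earlier work and remaining questions.

\section{Strategic Propositional Interval Temporal Logic}\label{logic}

Fix a finite nonempty set $\Ag$ of agents. A \textbf{quantifier} $Q$ consists
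of a prefix $\kappa_1x_1\ldots\kappa_nx_n$, with each
$\kappa_j\in\{\exists,\forall\}$, and a surjection
$\beta\colon\Ag\to\{1,\ldots,n\}$ which binds agents to variables. There are
only finitely many quantifiers. The \textbf{dual} $\bar Q$ exchanges $\exists$
and $\forall$. We call $Q$ \textbf{universal} if its prefix has no $\exists$.
Let $\A$ be a universal quantifier with a separate variable for each agent, and
let $\E$ be its dual.

Fix any set $\mathcal Q$ of quantifiers which contains $\A$ and is closed under
duals. With $p$ a propositional variable and $Q\in\mathcal Q$, the formulas are
\[
 \f::=\True\mid p\mid\neg\f\mid\f\lor\f\mid\Skip\mid\f\ch\f\mid\f^\star
 \mid\f\Until\f\mid Q\f .
\]
Variables and formulas $Q\f$ are \textbf{elementary}. A \textbf{state formula},
denoted $w$, is a Boolean combination of elementary ones. A formula is
\textbf{linear} if it has no quantifiers. We use these abbreviations
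from~\cite{Mos12}:
\[
\begin{array}{lll}
\nx\f=\Skip\ch\f & \Diamond\f=\True\ch\f & \Box\f=\neg\Diamond\neg\f\\
\More=\nx\True & \Empty=\neg\More & \Finite=\Diamond\Empty\\
\Df\f=\f\ch\True & \Bf\f=\neg\Df\neg\f & \Inf=\neg\Finite,\qquad
 \f^\omega=\f^\star\land\Inf .
\end{array}
\]

A \textbf{model} has a set $S$ of states, a valuation of the variables at each
state, a nonempty set $\Act$ of actions and a transition function
$\delta\colon S\times\Act^{\Ag}\to S$. Members of $\Act^{\Ag}$ are
\textbf{profiles}. An \textbf{interval} $\sigma=\sigma_0\sigma_1\ldots$ is a
nonempty finite or infinite sequence of states in which each step is a
transition under some profile. A \textbf{strategy} is a function $S^+\to\Act$.
A starting state and a strategy for each agent determine an infinite interval,
their \textbf{play}. Satisfaction by $\sigma$ is defined as usual for Boolean
operators, and otherwise as follows.
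\begin{itemize}
\item $p$ holds iff it is true at $\sigma_0$, and $\Skip$ holds iff $\sigma$ has
two states.
\item $\f\ch\psi$ holds iff, for some position $i$, the prefix
$\sigma_0\ldots\sigma_i$ satisfies $\f$ and the suffix from $\sigma_i$
satisfies $\psi$.
\item $\f^\star$ holds iff $\sigma$ has one state or divides into finitely or
infinitely many finite pieces satisfying $\f$. Each piece has at least two
states, and adjacent pieces share an end state.
\item $\f\Until\psi$ holds iff some suffix satisfies $\psi$ and all suffixes
starting earlier satisfy $\f$.
\item $Q\f$ holds iff $\kappa_1f_1\ldots\kappa_nf_n$, ranging over strategies,
the play from $\sigma_0$ in which each agent $g$ follows $f_{\beta(g)}$
satisfies $\f$.
\end{itemize}
The truth of a state formula depends only on $\sigma_0$. A formula is
\textbf{valid} if all intervals of all models satisfy it.

When $\mathcal Q$ contains all quantifiers, the state formulas whose only
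temporal operators are $\nx$ and $\Until$ are the sentences of SL[1G]. The
ATL$^*$ operator $\langle\!\langle C\rangle\!\rangle$ has a separate variable
for each agent, with existential variables for $C$ followed by universal ones
for the others. With one agent we get CTL$^*$ over total Kripke structures.

\subsection{Plans}

We say that $Q$ \textbf{forces} a set $P$ of profiles if
$\kappa_1c_1\ldots\kappa_nc_n$, ranging over actions, the profile
$g\mapsto c_{\beta(g)}$ lies in $P$. A \textbf{$Q$-plan} from $s$ assigns to
each finite interval from $s$, with last state $s'$, a set $S'$ of states such
that $Q$ forces $\{c:\delta(s',c)\in S'\}$. An infinite interval from $s$
\textbf{follows} the plan if each next state is in the set assigned to the
prefix so far. The next lemma is the behavioural property of
Mogavero, Murano, Perelli and Vardi~\cite{MMPV14}, for our larger class of
goals.

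\begin{lemma}[Plans]\label{plans}
$Q\f$ holds at $s$ iff there is a $Q$-plan from $s$ such that every interval
following it satisfies $\f$.
\end{lemma}
\begin{proof}
Given such a plan, choose for each history $h$ Skolem functions witnessing the
forcing condition. Define the strategy for an existential variable at $h$ by
applying its Skolem function to the values at $h$ of the preceding universal
strategies. The resulting play follows the plan, so $Q\f$ holds.

Conversely, consider the game in each round of which $c_1,\ldots,c_n$ are chosen
in order, existential ones by player I and universal ones by player II. Player I
wins if the resulting interval satisfies $\f$. This is an omega-regular
condition on the truth values of finitely many state formulas, so the game is
determined~\cite{Mar75}. A winning strategy for I gives a $Q$-plan for $\f$.
Indeed, attach recursively to each state history that can arise one game history
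producing it, and assign to it the states that can come next. Assign $S$ to all
other histories. Likewise a winning strategy for II gives a $\bar Q$-plan for
$\neg\f$. In that case $\bar Q\neg\f$ holds by the first paragraph, so $Q\f$
fails.
\end{proof}

\subsection{The Axiom System}

The \textbf{Skolem profile} of $Q$ assigns a term to each agent $g$. If
$x_{\beta(g)}$ is universal, the term is that variable. Otherwise it is a
function symbol reserved for $x_{\beta(g)}$, applied to the preceding universal
variables. Some quantifiers \textbf{overlap} if their Skolem profiles, written
with disjoint sets of variables and function symbols, have a common instance.
For example, $\langle\!\langle C\rangle\!\rangle$ and
$\langle\!\langle D\rangle\!\rangle$ overlap when $C$ and $D$ are disjoint. This
is a version of the notion of overlap in~\cite{MMPV17}.

\begin{table}[t]
\centering
\begin{tabular}{ll}
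\multicolumn{2}{l}{\emph{Linear axioms}}\\
PTL & The schemes of a finite complete system for $\Skip,\nx,\Diamond,\Until$\\
P2 & $(\f\ch\psi)\ch\chi\equiv\f\ch(\psi\ch\chi)$\\
P3 & $(\f\lor\f')\ch\psi\to(\f\ch\psi)\lor(\f'\ch\psi)$\\
P4 & $\f\ch(\psi\lor\psi')\to(\f\ch\psi)\lor(\f\ch\psi')$\\
P5 & $\Empty\ch\f\equiv\f$\\
P6 & $\Finite\to(\f\ch\Empty\equiv\f)$\\
P7 & $w\to\Bf w$\\
P8 & $\Bf(\f\to\f')\land\Box(\psi\to\psi')\to(\f\ch\psi\to\f'\ch\psi')$\\
P9 & $\f^\star\equiv\Empty\lor((\f\land\More)\ch\f^\star)$\\
P10 & $\psi\land\Box(\psi\to(\f\land\More)\ch\psi)\to\f^\omega$\\
P11 & $\Box(\f\ch\psi\to\psi)\to(\f^\star\ch\psi\to\psi)$\\[4pt]
\multicolumn{2}{l}{\emph{Quantifier axioms, for quantifiers in $\mathcal Q$}}\\
S1 & $Q\f\equiv\neg\bar Q\neg\f$\\
S2 & $\A(\f\to\psi)\to(Q\f\to Q\psi)$\\
S3 & $\A\,\Inf$\\
S4 & $\f\to\E(\f\lor\Df\f)$\\
S5 & $w\to\A w$\\
S6 & $Q\f\land Q\psi\to Q(\f\land\psi)$, for universal $Q$\\
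S7 & $\bigwedge_{i\le m}Q_i\nx w_i\to\E\nx\bigwedge_{i\le m}w_i$,
     for distinct overlapping $Q_1,\ldots,Q_m$, $m\ge0$\\
S8 & $Q((\f\ch Q\psi)\lor\chi)\to Q((\f\ch\psi)\lor\chi)$\\
S9 & $w\land\A\Box\bigl(w\to Q(((\f\land\More)\ch w)\lor\psi)\bigr)
      \to Q(\f^\omega\lor(\f^\star\ch\psi))$\\[4pt]
\multicolumn{2}{l}{\emph{Inference rules}}\\
MP & From $\f$ and $\f\to\psi$ infer $\psi$\\
Gen & From $\f$ infer $\Box\f$ and $\A\f$; from $\Finite\to\f$ infer $\Bf\f$
\end{tabular}
\caption{Axiom system for Strategic PITL}\label{axioms}
\end{table}

Table~\ref{axioms} gives the system. For PTL take any finite set of schemes
which, with MP and $\Box$-generalisation, is complete for propositional
linear-time temporal logic on finite and infinite sequences. See~\cite{GPSS80}
and the discussion of PTL axioms in~\cite{Mos12}. All substitution instances of
valid PTL formulas are then available. Axioms P2--P10 are Moszkowski's, with
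his numbering, and P11 is the induction axiom of dynamic logic. Since
$\mathcal Q$ is finite, so is the list of schemes.

\subsection{Theoremhood, Soundness and Completeness}

We write $\vdash\f$ if $\f$ is a theorem. A formula is \textbf{refutable} if its
negation is a theorem, and \textbf{consistent} otherwise.

\begin{theorem}[Soundness and Completeness]\label{main}
For every $\Ag$ and $\mathcal Q$ as above, a formula of Strategic PITL is valid
iff it is a theorem of the system in Table~\ref{axioms}.
\end{theorem}

\begin{proof}[Proof of soundness]
The linear axioms, S1--S3, S5, S6 and the rules are immediate from the
semantics. For S4, every finite interval extends to an infinite one, and every
infinite interval is a play. For S7, interpret the function symbols by Skolem
functions witnessing the premises. A common instance of the Skolem profiles then
evaluates to a profile leading to a state where all $w_i$ hold.

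For S8 and S9 we use Lemma~\ref{plans}. In S8, follow a plan for the premise
until, for the first time, the history satisfies $\f$ and its last state
satisfies $Q\psi$. Then change to a plan for $\psi$. If that time never comes,
the interval satisfies $\chi$.

In S9, every reachable $w$-state has a plan for
$((\f\land\More)\ch w)\lor\psi$. Follow such a plan until the piece played under
it satisfies $\f\land\More$ and ends in a $w$-state, and then restart.
Infinitely many restarts give $\f^\omega$. Otherwise the last plan is followed
forever and its first disjunct fails, which gives $\f^\star\ch\psi$.
\end{proof}

\subsection{Summary of the Completeness Proof}

Given a consistent formula, we represent its goals by deterministic automata. In
a finite game, Builder tries to construct a model, while Refuter looks for a
branch on which some promised goal is pursued forever and missed. If Builder
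wins, the formula is satisfiable. Otherwise Refuter's strategy is a finite
graph. We refute the formulas at its vertices by induction on subgraphs. In each
strongly connected subgraph we strengthen one goal by an interval formula, which
allows us to delete some edges. Axiom S9 for the dual quantifier then removes
the strengthening.

\section{Linear Formulas}\label{linear}

This section supplies the linear-time reasoning used later. We cannot simply
quote the completeness theorem of~\cite{Mos12}, since its auxiliary-variable
rule is not in our system. All formulas in this section are linear and use a
fixed finite set of variables. Let $\Sigma$ be the set of truth assignments to
these variables. We identify a \textbf{letter} $a\in\Sigma$ with the
corresponding conjunction, and an interval with its word. The finite words
satisfying $\f$ form a regular language. The infinite ones form an omega-regular
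language $L(\f)$. For standard facts about automata and finite monoids,
see~\cite{PP04}.

We freely use the following consequences of the axioms; see the appendix
of~\cite{Mos12}. Chop is associative and monotone, and distributes over finite
disjunctions. Monotonicity on the left needs only
$\vdash\Finite\to(\f\to\f')$. Moreover,
\[
 \vdash(w\land\f)\ch\psi\equiv w\land(\f\ch\psi),\qquad
 \vdash\Box\chi\land(\f\ch\psi)\to\f\ch(\psi\land\Box\chi),\qquad
 \vdash\f^\omega\to(\f\land\More)\ch\f^\omega .
\]
The last two follow from P8 and P9 respectively, with PTL.

\subsection{Finite Time}

Completeness for finite time is known~\cite{BT03,Mos04}. For our axioms it has a
short proof using Brzozowski's derivatives~\cite{Brz64}.

\begin{lemma}[Finite Time]\label{finite}
If $\Finite\to\f$ is valid, then it is a theorem.
\end{lemma}
\begin{proof}
Call a finite set $\mathcal F$ of formulas \emph{closed} if, for all
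$\chi\in\mathcal F$ and $a\in\Sigma$, there are a truth value $c_{\chi,a}$ and a
Boolean combination $\chi_a$ of members of $\mathcal F$ with
\[
 \vdash a\land\Empty\to(\chi\equiv c_{\chi,a}),\qquad
 \vdash a\land\More\to(\chi\equiv\nx\chi_a).
\]
Unions of closed sets are closed. So is the extension $\mathcal F^+$ of a closed
set by representatives of its finitely many Boolean combinations.

Every formula lies in a closed set, by induction on syntax. The sets $\{\True\}$,
$\{p\}$ and $\{\Skip,\Empty\}$ are closed. Suppose $\f,\psi\in\mathcal F$ with
$\mathcal F$ closed. We can add $\f\Until\psi$, with derivative
$\psi_a\lor(\f_a\land(\f\Until\psi))$. We can add all $\chi\ch\psi$ with
$\chi\in\mathcal F^+$, because
\[
 \vdash a\to\bigl(\chi\ch\psi\equiv(c_{\chi,a}\land\psi)\lor
 \nx(\chi_a\ch\psi)\bigr).
\]
Finally we can add $\f^\star$ and all $\chi\ch\f^\star$ with
$\chi\in\mathcal F^+$, since P9 gives $\f^\star$ the derivative
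$\f_a\ch\f^\star$.

Let $D$ be the disjunction of $\neg\f$ and representatives of its finitely many
iterated derivatives. By soundness none of these has a finite model, so all
their values $c_{\chi,a}$ are false. Hence $\vdash D\to\nx D$, and PTL gives
$\vdash D\to\Inf$.
\end{proof}

For regular $X\subseteq\Sigma^*$, let $[X]$ be a formula which holds on a finite
word $ua$ iff $u\in X$. One is obtained from a regular expression by reading $a$
as $a\land\Skip$, the empty word $\varepsilon$ as $\Empty$, concatenation as chop
and star as chop-star. By Lemma~\ref{finite} we may calculate with these
languages on the left of chop. For example,
$\vdash[X]\ch[Y]\ch\psi\equiv[XY]\ch\psi$.

\begin{lemma}[Transport]\label{transport}
Consider a deterministic finite automaton with transitions $q\mapsto qa$, and
let $X_{qr}$ be the set of words leading from $q$ to $r$. Suppose
$\vdash I_q\land a\to\nx I_{qa}$ for all $q,a$. If $I_q\land([X_{qr}]\ch\psi)$ is
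consistent, then so is $I_r\land\psi$.
\end{lemma}
\begin{proof}
Call $X$ \emph{safe from $q$ to $r$} if $\vdash[X]\ch\neg I_r\to\neg I_q$. The
set $\{a\}$ is safe from $q$ to $qa$, and $\{\varepsilon\}$ is safe from $q$ to
$q$. Safety is preserved by finite unions and by concatenation with matching
ends. By P11 it is preserved by star when $q=r$. Kleene's construction builds
$X_{qr}$ by these operations, so $X_{qr}$ is safe. Thus
$\vdash\psi\to\neg I_r$ would refute $I_q\land([X_{qr}]\ch\psi)$.
\end{proof}

\subsection{Basic Formulas and Covers}

A \textbf{basic formula} has the form $[X]\ch[Y]^\omega$ with $X,Y$ regular and
$\varepsilon\notin Y$. It provably implies $\Inf$, and its language is
$XY^\omega$.

\begin{lemma}[Disjointness]\label{disjoint}
The conjunction of two basic formulas with disjoint languages is refutable.
\end{lemma}
\begin{proof}
Suppose $([X]\ch[Y]^\omega)\land([X']\ch[Y']^\omega)$ is consistent. Let $Z$
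range over the finitely many left quotients of $XY^*$ and $Y^*$, and put
$I_Z=[Z]\ch[Y]^\omega$. Define $I'_{Z'}$ similarly. Since
$ZY\subseteq Z\setminus\{\varepsilon\}$, we have
\[
 \vdash I_Z\to[Z\setminus\{\varepsilon\}]\ch I_{Y^*},\qquad
 \vdash I_Z\land a\to\nx I_{a^{-1}Z}.
\]
Call $(Z,Z')$ \emph{live} if $I_Z\land I'_{Z'}$ is consistent. For a live pair,
partition the words $u\in Z\setminus\{\varepsilon\}$ by the value of $u^{-1}Z'$
and apply Lemma~\ref{transport} to the formulas $I'$. We get a nonempty $u\in Z$
with $(Y^*,u^{-1}Z')$ live. Symmetrically, there is a nonempty $u\in Z'$ with
$(u^{-1}Z,Y'^*)$ live.

Start at the live pair $(XY^*,X'Y'^*)$ and alternate these two steps, obtaining
words $u_1,u_2,\ldots$. Then $u_1\in XY^*$ and $u_2u_3,u_4u_5,\ldots\in Y^*$.
Also $u_1u_2\in X'Y'^*$ and $u_3u_4,u_5u_6,\ldots\in Y'^*$. So $u_1u_2\cdots$
lies in both languages.
\end{proof}

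A \textbf{cover} is a finite set of basic formulas whose disjunction is provably
implied by $\Inf$.

\begin{lemma}[Covers]\label{cover}
For finitely many given omega-regular languages there is a cover with the
following property. For each member $[U]\ch[V]^\omega$ and each given language
$L$, the set $UV^\omega$ is contained in $L$ or disjoint from it. The same holds
for $uV^\omega$, for every $u\in\Sigma^*$.
\end{lemma}
\begin{proof}
Take a morphism $h$ from $\Sigma^*$ onto a finite monoid $M$, with
$h^{-1}(1)=\{\varepsilon\}$, such that membership of an infinite product of
nonempty words in each given language depends only on their images. For
$s\in M$ or $s\subseteq M$, write $[s]$ for $[h^{-1}(s)]$. Our cover consists of
the formulas $[s]\ch[G]^\omega$ with $s\in M$ and $G$ a group contained in
$M\setminus\{1\}$.

We first check the stated property. Let $e$ be the identity of $G$, and let
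$h(z)=e$. A word of $h^{-1}(G)^\omega$ has infinitely many equal partial
products, so it can be regrouped into words with images $g,e,e,\ldots$, where
$g\in G$. If $h(v)=g$, then $v^\omega$ can be grouped both in this way and as
$e,e,\ldots$. Hence any word of $u\,h^{-1}(G)^\omega$ lies in $L$ iff
$uz^\omega$ does, and this depends only on $h(u)$.

It remains to show that we have a cover. Put $O_{s,t}=[s]\ch[t]\ch\True$. For
$P\subseteq M^2$ put
\[
 T_P=\Inf\land\Box\Bigl(\bigwedge_{(s,t)\in P}\Diamond O_{s,t}\land
 \bigwedge_{(s,t)\notin P}\neg O_{s,t}\Bigr).
\]
By PTL, $\vdash\Inf\to\bigvee_P\Diamond T_P$ and $\vdash T_P\to\Box T_P$. It
suffices to find, for each consistent $T=T_P$, a group $G$ with
$\vdash T\to\Diamond[G]^\omega$.

Let $C=\{s:(s,1)\in P\}$. Let $F$ consist of the elements other than $1$ which
have every member of $C$ as a factor. We have $\vdash T\to\Skip\ch T$, and
$\vdash T\to\True\ch[s]\ch T$ for each $s\in C$. Chaining these gives
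$\vdash T\to[F]\ch T$. Applying this twice shows that $T\land O_{d,c}$ is
consistent for some $d,c\in F$. By the definition of $T$, it follows that
$(d,c)\in P$ and $d,c,dc\in C$.

All elements of $C\cap F$ are $\mathcal J$-equivalent. Since $M$ is finite, $dc$
is therefore $\mathcal R$-equivalent to $d$ and $\mathcal L$-equivalent to $c$.
By the Clifford--Miller theorem, the intersection $G$ of the
$\mathcal R$-class of $c$ and the $\mathcal L$-class of $d$ is a group. Also
$C\cap cMd\subseteq C\cap F$, so $C\cap cMd\subseteq G$.

Put $I=T\land O_{c,1}$. Then $\vdash I\to[c]\ch T$ and
$\vdash T\to\True\ch[d]\ch I$. Thus $\vdash I\to[cMd]\ch I$. Since $T$ excludes
prefixes with images outside $C$, we get $\vdash I\to[G]\ch I$. Axiom P10 gives
$\vdash I\to[G]^\omega$, and hence $\vdash T\to\Diamond[G]^\omega$.
\end{proof}

\subsection{Infinite Time}

\begin{lemma}[Linear Completeness]\label{lincomp}
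Every valid linear formula is a theorem.
\end{lemma}
\begin{proof}
Call $\f$ \emph{decided} if each member of some cover provably implies $\f$ or
provably implies $\neg\f$. By soundness and Lemma~\ref{disjoint}, every basic
formula with language contained in $L(\f)$ then provably implies $\f$. Likewise
every one with language disjoint from $L(\f)$ provably implies $\neg\f$. With
Lemma~\ref{cover}, this has three consequences.
\begin{enumerate}
\item Boolean combinations of decided formulas are decided.
\item If $\f$ is decided and $L(\f)=\Sigma^\omega$, then $\vdash\Inf\to\f$.
\item Every omega-regular $L$ is the language of a decided formula $\chi_L$ which
provably implies $\Inf$. Take the disjunction of those members of a suitable
cover which lie inside $L$.
\end{enumerate}
By (2) and Lemma~\ref{finite}, it suffices to show that all formulas are decided.
We use induction on syntax. The cases of $\True$, $\Skip$ and the Boolean
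operators are clear.

\emph{Chop.} First consider $[X]\ch\psi$ with $\psi$ decided. Put $L=L(\psi)$ and
take a cover for $L$ and $XL$ from Lemma~\ref{cover}. Under $\Inf$, the formula
$[X]\ch\psi$ provably implies a disjunction of basic formulas inside $XL$. By
Lemma~\ref{disjoint}, members of the cover outside $XL$ therefore imply its
negation.

Let $[U]\ch[V]^\omega$ be a member inside $XL$. The set
$Z=\{v:vV^\omega\subseteq L\}$ is regular, because $L$ has finitely many left
quotients, and $ZV\subseteq Z$. We claim that $UV^n\subseteq XZ$, where $n$ is
the size of a deterministic automaton for $XZ$. Otherwise there is a product
$uv_1\cdots v_n$ none of whose partial products lies in $XZ$. Pumping gives an
infinite product in $UV^\omega$ with the same property. This word lies in $XL$.
So some partial product has the form $xv$, where $x\in X$ and $vV^\omega$ meets
$L$. The property of the cover gives $v\in Z$, a contradiction. Hence
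\[
 \vdash[U]\ch[V]^\omega\to[X]\ch([Z]\ch[V]^\omega).
\]
Since $\psi$ is decided, $\vdash[Z]\ch[V]^\omega\to\psi$. Thus $[X]\ch\psi$ is
decided.

In particular each letter $a$, and hence each variable, is decided, because $a$
is equivalent to $[\{a\}]\ch\True$ under $\Inf$. For arbitrary $\f$,
Lemma~\ref{finite} gives
$\vdash\f\ch\psi\equiv\bigvee_a[X_a]\ch(a\land\psi)$, where
$X_a=\{u:ua\models\f\}$. So $\f\ch\psi$ is decided whenever $\psi$ is.

\emph{Until.} Let $\chi=\chi_{L(\f\Until\psi)}$ with $\f,\psi$ decided. By (1),
(2) and the chop case, $\chi\equiv\psi\lor(\f\land\nx\chi)$ and
$\chi\to\Diamond\psi$ are provable under $\Inf$. PTL then gives
$\vdash\Inf\to(\chi\equiv\f\Until\psi)$.

\emph{Chop-star.} Let $\chi=\chi_{L(\f^\omega)}$. As in the previous case,
$\vdash\chi\to(\f\land\More)\ch\chi$. So $\vdash\chi\to\f^\omega$ by P10. For
the converse, put $I_a=a\land\f^\omega$. Let $X_{ab}$ consist of the words $u$
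beginning with $a$ such that $ub\models\f$. Then
$\vdash I_a\to\bigvee_b[X_{ab}]\ch I_b$. When $\varepsilon\notin Y$, we have the
derived rule
\[
 \text{from }\vdash I\to([Y]\ch I)\lor\psi\text{ infer }
 \vdash I\to[Y]^\omega\lor([Y^*]\ch\psi),
\]
by P10 applied to $I\land\neg([Y^*]\ch\psi)$. Use this rule and substitution to
eliminate the $I_b$ one at a time from the right-hand sides. Each $I_a$ then
provably implies a disjunction of basic formulas, all of whose words are
products from $X_{aa_1}X_{a_1a_2}\cdots$. These words satisfy $\f^\omega$, so the
basic formulas provably imply $\chi$. Thus $\vdash\f^\omega\equiv\chi$, and
$\f^\star$ is decided.
\end{proof}

\section{Some Lemmas about Quantifiers}\label{quant}

We return to the full language. Any formula can be read \textbf{linearly}, by
treating each outermost subformula $Q\psi$ as a variable. It is then evaluated on
arbitrary sequences of truth assignments. If it always holds, it is
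\textbf{linearly valid}. Substituting state formulas for variables turns
deductions into deductions. Hence, by Lemma~\ref{lincomp},
\begin{center}
\emph{every linearly valid formula is a theorem.}
\end{center}
We use this without further mention. From now on, the letters in $[X]$ may be
truth assignments to any finite set of elementary formulas.

\begin{lemma}[Monotonicity and Unfolding]\label{mono}\leavevmode
\begin{enumerate}
\item[(a)] If $\vdash w\land\Inf\land\f\to\psi$, then
$\vdash w\land Q\f\to Q\psi$.
\item[(b)] $\vdash\neg Q\False$ and $\vdash Qw\to w$.
\item[(c)] $\vdash Q\nx\psi\to Q\nx Q\psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Generalisation, S2 for $\A$, S3 and S5 give $\vdash w\to\A(\f\to\psi)$. Now
use S2.

(b) By (a) and S7, $Q\False$ implies $\E\nx\False$. This is refutable by
generalisation and S1. By (a), $\neg w\land Qw$ implies $Q\False$.

(c) By S1 and (a), $\neg Q\nx Q\psi$ implies $\bar Q\nx\bar Q\neg\psi$. Axiom S8
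for $\bar Q$, with $\Skip$ on the left of chop, gives $\bar Q\nx\neg\psi$. This
implies $\neg Q\nx\psi$.
\end{proof}

\begin{lemma}[One Move]\label{onemove}
Suppose $\bigwedge_{i\le m}Q_i\nx w_i$ is consistent, where the $Q_i$ need not be
distinct. Then there is a function $o$ from $\mathbb N^{\Ag}$ to subsets of
$\{1,\ldots,m\}$ such that each $Q_i$ forces $\{c:i\in o(c)\}$ and each
$\bigwedge_{i\in o(c)}w_i$ is consistent.
\end{lemma}
\begin{proof}
Write a Skolem profile $\tau_i$ for each $Q_i$, using disjoint symbols. Add a
constant and a unary function symbol, and identify the countably infinite set of
closed terms with $\mathbb N$. Let $o(c)$ be the set of $i$ for which $c$ is an
instance of $\tau_i$. Choosing Skolem terms for the existential variables shows
that $Q_i$ forces $\{c:i\in o(c)\}$.

Fix $c$. If one quantifier occurs at two indices in $o(c)$, it is universal,
since otherwise some term of $c$ would begin with two different symbols. Merge
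such repetitions by S6. The remaining quantifiers overlap, with $c$ as a common
instance. By S7 the given conjunction implies $\E\nx\bigwedge_{i\in o(c)}w_i$.
Lemma~\ref{mono}(a,b) shows that $\bigwedge_{i\in o(c)}w_i$ is consistent.
\end{proof}

Axiom S9 has a single invariant $w$, whereas a strategy with memory needs one
invariant for each memory state. The next lemma closes this gap.

\begin{lemma}[Simultaneous Iteration]\label{iterate}
Let $t,r$ range over a finite set. Suppose state formulas $w_t$, formulas
$\psi_t$ and regular sets $K_{tr}$ of nonempty words satisfy the following.
\begin{enumerate}
\item[(a)] $\vdash w_t\to Q\bigl(\psi_t\lor\bigvee_r[K_{tr}]\ch w_r\bigr)$.
\item[(b)] $\Inf\land([K_{tr}]\ch\psi_r)\to\psi_t$ is linearly valid.
\item[(c)] Read linearly, $\psi_t$ holds on every sequence whose word lies in an
infinite product $K_{tt_1}K_{t_1t_2}\cdots$.
\end{enumerate}
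Then $\vdash w_t\to Q\psi_t$ for all $t$.
\end{lemma}
\begin{proof}
We use induction on the number of indices, the empty case being trivial. Fix an
index $r$. For all $t$ and all $u\ne r$, put
\[
 K'_{tu}=K_{tu}\cup K_{tr}K_{rr}^*K_{ru},\qquad
 \chi_t=\psi_t\lor\bigvee_{u\ne r}[K'_{tu}]\ch w_u .
\]
From (a) for $r$, generalisation and S9 give
\[
 \vdash w_r\to Q\Bigl([K_{rr}]^\omega\lor
 [K_{rr}]^\star\ch\bigl(\psi_r\lor\textstyle\bigvee_{u\ne r}[K_{ru}]\ch w_u\bigr)
 \Bigr).
\]
By (b), (c) and monotonicity, $\vdash w_r\to Q\chi_r$.

For $t\ne r$, we may therefore replace the disjunct $[K_{tr}]\ch w_r$ in (a) by
$[K_{tr}]\ch Q\chi_r$. Axiom S8 replaces it in turn by $[K_{tr}]\ch\chi_r$. With
(b), this gives $\vdash w_t\to Q\chi_t$. Thus the sets $K'_{tu}$ with $t,u\ne r$
satisfy (a), and they inherit (b) and (c). By induction,
$\vdash w_u\to Q\psi_u$ for all $u\ne r$.

Finally, use these theorems and S8 to replace each $w_u$ by $\psi_u$ in
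$\vdash w_r\to Q\chi_r$. Condition (b) gives $\vdash w_r\to Q\psi_r$.
\end{proof}

\section{Tasks and the Satisfiability Game}\label{game}

Fix a finite set $\Theta$ of elementary formulas which contains all elementary
subformulas of its members. Let $\Sigma$ be the set of truth assignments to
$\Theta$, again identified with conjunctions.

\subsection{Tasks}

For $Q\f\in\Theta$, the linear reading of $\f$ defines an omega-regular language
over $\Sigma$. Take a deterministic parity automaton for this language and label
it $Q$. Take another for its complement and label it $\bar Q$. Let $T$ be the
disjoint union of the state sets of all these automata. We call its members
\textbf{tasks}.

A task $t$ has a quantifier $Q_t$, which is the label of its automaton, a
priority $\Omega(t)\in\mathbb N$, and a successor $ta$ for each letter $a$. A run
accepts if the greatest priority occurring infinitely often is even. Choose a
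formula $\lambda_t$ whose linear reading defines the language accepted from $t$.

Let $\Init(a)$ contain, for each $Q\f\in\Theta$, the initial state of the first
automaton if $a$ makes $Q\f$ true, and of the second otherwise. By S1 and
monotonicity,
\begin{equation}\label{init}
 \vdash a\to Q_t\lambda_t\qquad\text{for }t\in\Init(a).
\end{equation}

\subsection{The Game}

A \textbf{position} $v=(a;t_1,\ldots,t_m)$ consists of a letter and a list of
distinct tasks which includes $\Init(a)$. A \textbf{move} at $v$ is a pair
$(b,U)$ with $b\in\Sigma$ and $U\subseteq\{1,\ldots,m\}$. The set $U$ specifies
which tasks continue. The move leads to the position with letter $b$ whose list
is formed in three steps:
\begin{enumerate}
\item List the tasks $t_ia$ with $i\in U$, in order of $i$.
\item Delete all but the first occurrence of each task.
\item Append the missing members of $\Init(b)$ in a fixed order.
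\end{enumerate}
The move \textbf{keeps} $i$ if $\{1,\ldots,i\}\subseteq U$ and
$t_1a,\ldots,t_ia$ are distinct. In that case the $i$-th task of the new list is
$t_ia$, and we call $\Omega(t_ia)$ the \textbf{$i$-priority} of the move. For any
$i\in U$, the index of $t_ia$ in the new list is at most $i$, with equality only
if the move keeps $i$.

A \textbf{menu} at $v$ is the range of a function $\mu$ from $\mathbb N^{\Ag}$ to
moves such that, for each $i\le m$, the quantifier $Q_{t_i}$ forces the set of
profiles $c$ for which $\mu(c)=(b,U)$ has $i\in U$. Menus exist, since $\mu$ may
be constant with $U=\{1,\ldots,m\}$.

In each round Builder chooses a menu and Refuter chooses a move from it. Refuter
wins if there are an index $i$ and an odd $k$ such that:
\begin{quote}
almost all moves keep $i$ and have $i$-priority at most $k$, and infinitely many
have $i$-priority exactly $k$.
\end{quote}
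This is a Rabin condition on a finite game graph. Such games are determined, and
the Rabin player has a positional winning strategy wherever he can
win~\cite{EJ88,Zie98}.

\begin{lemma}[Builder's Strategy Gives a Model]\label{builder}
If Builder wins from a position with letter $a_0$, then $a_0$ is satisfiable.
\end{lemma}
\begin{proof}
Take as states the finite sequences of moves which can occur under a winning
strategy, and take $\Act=\mathbb N$. Each state $s$ determines a position, whose
letter gives the values of the variables in $\Theta$. It also determines
Builder's menu, for which we choose a witnessing function $\mu_s$. Let
$\delta(s,c)$ be $s$ extended by $\mu_s(c)$.

Let $t$ be a task listed at $s$. We define a $Q_t$-plan from $s$ which tracks
$t$. When the tracked task has index $i$ and the current letter is $a$, the plan
allows the successors whose moves have $i\in U$. It then tracks the
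$a$-successor of that task. This is a plan by the definition of a menu.

Along an interval following the plan, the index of the tracked task never
increases. It is therefore eventually some constant $i$, and from then on all
moves keep $i$. Since Refuter loses, the greatest priority seen infinitely often
by the tracked task is even. So the word of the interval is accepted from $t$.

We now show by induction on $\theta\in\Theta$ that $\theta$ holds at a state iff
the letter $a$ of that state makes it true. This is clear for variables. For
$Q\f$, the induction hypothesis shows that an interval satisfies $\f$ iff its
word satisfies the linear reading of $\f$. Track the task that $Q\f$ contributes
to $\Init(a)$. By Lemma~\ref{plans}, we get $Q\f$ if $a$ makes it true, and
$\bar Q\neg\f$ otherwise. In particular, the initial state satisfies $a_0$.
\end{proof}

\section{From Refuter's Strategy to a Deduction}\label{deduce}

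Suppose now that Refuter has a positional winning strategy from $v_0$. Let
$\mathcal G$ be the finite graph whose vertices are the positions reachable under
this strategy. The edges leaving $v$ are the moves he selects from the various
menus at $v$. Two properties of $\mathcal G$ matter:
\begin{enumerate}
\item[(G1)] Every menu at a vertex contains an edge of $\mathcal G$.
\item[(G2)] Every infinite path in $\mathcal G$ satisfies Refuter's winning
condition.
\end{enumerate}

\subsection{Annotations}

We shall strengthen the goals of tasks at particular indices. An
\textbf{annotation} gives, for each index $i\le|T|$, a bound
$k_i\in\mathbb N\cup\{\infty\}$. It also gives, for each task $t$, a formula
$\f_{i,t}$ and a state formula $\pi_{i,t}$. Informally, $\f_{i,t}$ is the
strengthened goal, and $\pi_{i,t}$ is what is known on arriving at $t$. We
require the following for all $i,t,a$.
\begin{enumerate}
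\item[(A1)] $\vdash a\land Q_t\f_{i,t}\to Q_t\nx\pi_{i,ta}$ and
$\vdash\pi_{i,t}\to Q_t\lambda_t$.
\item[(A2)] $\f_{i,t}\to\lambda_t$ is linearly valid. If $k_i=\infty$, then
$\f_{i,t}$ is $\lambda_t$.
\item[(A3)] If $\Omega(t)<k_i$, then $\pi_{i,t}$ is $Q_t\f_{i,t}$.
\item[(A4)] If $\Omega(ta)<k_i$, then $a\land\Inf\land\f_{i,t}\to\nx\f_{i,ta}$ is
linearly valid.
\end{enumerate}
The \textbf{initial annotation} has $k_i=\infty$, $\f_{i,t}=\lambda_t$ and
$\pi_{i,t}=Q_t\lambda_t$. It satisfies (A1) by Lemma~\ref{mono}(a,c).

For a position $v=(a;t_1,\ldots,t_m)$ and a move $e=(b,U)$ at $v$, put
\[
 \Gamma(v)=a\land\bigwedge_{i\le m}Q_{t_i}\f_{i,t_i},\qquad
 \Post(e)=b\land\bigwedge_{i\in U}\pi_{i,t_ia}.
\]
A move \textbf{respects} the annotation if, for each $i$ with $k_i$ finite, it
keeps $i$ and has $i$-priority less than $k_i$.

\begin{lemma}[Local Steps]\label{local}\leavevmode
\begin{enumerate}
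\item[(a)] If $e$ respects the annotation and leads to $v'$, then
$\vdash\Post(e)\to\Gamma(v')$.
\item[(b)] If $v$ is a vertex of $\mathcal G$ and $\Post(e)$ is refutable for all
edges $e$ leaving $v$, then $\Gamma(v)$ is refutable.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $t$ be the $j$-th task of $v'$. If $k_j$ is finite, then $j\in U$,
$t=t_ja$ and $\Omega(t)<k_j$. So $Q_t\f_{j,t}$ is a conjunct of $\Post(e)$ by
(A3). If $k_j=\infty$, we need $Q_t\lambda_t$. This follows from (A1) if
$t=t_ia$ for some $i\in U$, and from~\eqref{init} if $t\in\Init(b)$.

(b) Suppose $\Gamma(v)$ is consistent. By (A1), so is
$\bigwedge_iQ_{t_i}\nx\pi_{i,t_ia}$. Take $o$ from Lemma~\ref{onemove}. For each
profile $c$, choose a letter $b$ consistent with
$\bigwedge_{i\in o(c)}\pi_{i,t_ia}$, and put $\mu(c)=(b,o(c))$. The range of
$\mu$ is a menu in which every move $e$ has $\Post(e)$ consistent. By (G1), one
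of these moves is an edge, a contradiction.
\end{proof}

\subsection{Elimination of Cycles}

\begin{lemma}[Cycle Elimination]\label{cycles}
Let $(V,H)$ be a subgraph of $\mathcal G$, with vertex set $V$ and edge set $H$.
Suppose an annotation is respected by every edge in $H$. Suppose also that
$\Post(e)$ is refutable for every edge $e\notin H$ of $\mathcal G$ with source in
$V$. Then $\Gamma(v)$ is refutable for every $v\in V$.
\end{lemma}
\begin{proof}
We use induction on $|V|+|H|$, for all annotations at once. If $H$ is empty,
Lemma~\ref{local}(b) applies.

If $(V,H)$ is not strongly connected, partition $V$ into nonempty sets $V_1,V_2$
with no edge of $H$ from $V_1$ to $V_2$. The induction hypothesis applies to the
restriction of $(V,H)$ to $V_1$. By Lemma~\ref{local}(a), $\Post(e)$ is then
refutable for each edge of $H$ from $V_2$ to $V_1$. So the induction hypothesis
also applies to the restriction to $V_2$.

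There remains the case where $(V,H)$ is strongly connected and $H$ is nonempty.
Apply (G2) to a path which stays in $H$ and uses each of its edges infinitely
often. We get an index $i$ and an odd $k$ such that all edges of $H$ keep $i$ and
have $i$-priority at most $k$, and some have $i$-priority $k$. In particular,
every vertex in $V$ has an $i$-th task. Since $H$ respects the annotation,
$k<k_i$.

\emph{Step 1: strengthening the goal at index $i$.} For each task $t$, collect
the contexts in which it occurs at index $i$:
\[
 \Delta_t=\bigvee_{\substack{(a;t_1,\ldots,t_m)\in V\\ t_i=t}}
 \Bigl(a\land\bigwedge_{j\ne i}Q_{t_j}\f_{j,t_j}\Bigr).
\]
This is a state formula. If $\Omega(r)=k$, let $K_{tr}$ be the set of nonempty
words which lead from $t$ to $r$ with all intermediate tasks of priority less
than $k$. Otherwise let $K_{tr}$ be empty. Change the annotation at index $i$
only, by putting $k'_i=k$ and
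\[
 \f'_{i,t}=\f_{i,t}\land\neg\bigvee_r[K_{tr}]\ch\Delta_r,\qquad
 \pi'_{i,t}=\begin{cases}
 Q_t\f'_{i,t}&\text{if }\Omega(t)<k,\\
 \pi_{i,t}\land\neg\Delta_t&\text{if }\Omega(t)=k,\\
 \pi_{i,t}&\text{if }\Omega(t)>k.
 \end{cases}
\]

We check that this is an annotation. Conditions (A2) and (A3) are immediate.
Condition (A4) follows from the old (A4), because $aK_{ta,r}\subseteq K_{tr}$
when $\Omega(ta)<k$. The old (A3) and monotonicity give
\begin{equation}\label{stronger}
 \vdash\pi'_{i,t}\to\pi_{i,t},
\end{equation}
and hence the second half of (A1). The first half has three cases.
\begin{itemize}
\item If $\Omega(ta)<k$, use the new (A4) and Lemma~\ref{mono}(a,c).
\item If $\Omega(ta)>k$, use monotonicity and the old (A1).
\item If $\Omega(ta)=k$, then $a\in K_{t,ta}$. With the old (A4), this shows that
$a\land\Inf\land\f'_{i,t}\to\nx(\f_{i,ta}\land\neg\Delta_{ta})$ is linearly
valid. Lemma~\ref{mono} gives
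\[
 \vdash a\land Q_t\f'_{i,t}\to Q_t\nx(Q_t\f_{i,ta}\land\neg\Delta_{ta}).
\]
By the old (A3), the formula under $\nx$ is $\pi'_{i,ta}$.
\end{itemize}

\emph{Step 2: deleting edges.} Let $H'$ be $H$ without its edges of $i$-priority
$k$. It is smaller than $H$ and respects the new annotation. Write $\Gamma'$ and
$\Post'$ for the formulas of that annotation. Consider an edge $e\notin H'$ with
source in $V$. By~\eqref{stronger}, $\vdash\Post'(e)\to\Post(e)$. So $\Post'(e)$
is refutable if $e\notin H$.

If instead $e\in H\setminus H'$, let $v'\in V$ be its target and let $t$ be the
$i$-th task of $v'$. Then $\Omega(t)=k$, so $\Post'(e)$ implies $\neg\Delta_t$.
But $\Post(e)$ implies $\Gamma(v')$ by Lemma~\ref{local}(a), and $\Gamma(v')$
implies $\Delta_t$. Again $\Post'(e)$ is refutable.

The induction hypothesis for $(V,H')$ now refutes $\Gamma'(v)$ for every
$v\in V$. The formulas at indices other than $i$ are unchanged. Hence
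$\vdash\Delta_t\to\neg Q_t\f'_{i,t}$ for all $t$. By S1,
\begin{equation}\label{round}
 \vdash\Delta_t\to\bar Q_t\Bigl(\neg\f_{i,t}\lor
 \bigvee_r[K_{tr}]\ch\Delta_r\Bigr).
\end{equation}

\emph{Step 3: iterating the opponent's strategy.} The set $K_{tr}$ is empty
unless $t$ and $r$ belong to the same automaton. We apply Lemma~\ref{iterate} to
each automaton separately, with the dual of its label, $w_t=\Delta_t$ and
$\psi_t=\neg\f_{i,t}$. Hypothesis (a) is~\eqref{round}.

For (b), every task entered while reading a word of $K_{tr}$ from $t$ has
priority at most $k<k_i$. Repeated use of the old (A4) therefore carries
$\f_{i,t}$ at the start of that word to $\f_{i,r}$ after it. For (c), the run
from $t$ on an infinite product $K_{tt_1}K_{t_1t_2}\cdots$ has greatest recurring
priority $k$, which is odd. So $\lambda_t$ fails, and by (A2) so does $\f_{i,t}$.

We obtain $\vdash\Delta_t\to\bar Q_t\neg\f_{i,t}$. Thus
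$\Delta_t\land Q_t\f_{i,t}$ is refutable for every $t$. Each $\Gamma(v)$ with
$v\in V$ implies one of these formulas.
\end{proof}

\subsection{Proof of the Main Completeness Theorem}

\begin{proof}[Proof of completeness in Theorem~\ref{main}]
We show that every consistent formula $\f$ is satisfiable. By S4, the elementary
formula $\theta=\E(\f\lor\Df\f)$ is consistent. Let $\Theta$ be the set of its
elementary subformulas, including $\theta$ itself. Choose a consistent letter
$a_0$ which makes $\theta$ true. Let $v_0$ be a position with letter $a_0$ and
exactly the tasks in $\Init(a_0)$.

Suppose Refuter wins from $v_0$. Apply Lemma~\ref{cycles} to the whole graph
$\mathcal G$ with the initial annotation. Both hypotheses hold vacuously, so
$\Gamma(v_0)$ is refutable. But $\vdash a_0\to\Gamma(v_0)$ by~\eqref{init}, which
contradicts the choice of $a_0$.

Hence Builder wins, and $\theta$ is satisfiable by Lemma~\ref{builder}. Some
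infinite interval, or one of its finite prefixes, therefore satisfies $\f$.
\end{proof}

\section{Some Observations about the Completeness Proof}\label{obs}

\subsection{The Role of Intervals}

Outside Section~\ref{linear}, intervals do two jobs. The strengthened goal in
Lemma~\ref{cycles} refers to the state of an automaton at a future moment. Chop
expresses this by describing the prefix that leads there, so no auxiliary
variable has to record the run. In Lemma~\ref{iterate}, eliminating a memory
state merely replaces the sets $K_{tu}$ by other regular languages. This is why
one iteration axiom serves for automata of every size.

\subsection{Scope of the Result}

The theorem holds for each $\mathcal Q$ separately. Thus deductions for CTL$^*$
need only $\A$ and $\E$, and those for ATL$^*$ need only coalition quantifiers
and their duals. We have not given an axiom system within the point-based
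languages themselves, and we claim no useful bound on the length of deductions.
Our models may have infinitely many actions. For SL[1G], and hence ATL$^*$, the
bounded-tree model property of~\cite{MMPV17} shows that finite action sets give
the same valid sentences.

\section{Existing Completeness Proofs for Related Logics}

\subsection{Linear and Branching Time}

Section~\ref{linear} is closest to Moszkowski's theorem~\cite{Mos12}. We borrow
his use of P10 with a semantically equivalent formula as the invariant. Related
algebraic completeness results for omega-regular expressions appear
in~\cite{CLS15}. Paech~\cite{Pae89} gave Gentzen systems for a branching-time
logic with chop and finite iteration, with rules that require formulas in a
special form.

Reynolds~\cite{Rey01} combines a limit closure axiom with a rule for auxiliary
variables. He later avoided that rule by adding past operators~\cite{Rey05}. This
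is the nearest precedent for simplifying the axioms of CTL$^*$ by enlarging its
language. Kaivola~\cite{Kai96} axiomatises CTL$^*$ with linear-time
$\mu$-calculus path formulas, using an inference rule for limit closure. For
$Q=\E$, Axiom S9 resembles both Reynolds' limit closure axiom and the induction
axiom for Streett's repeat operator~\cite{Str82,SV90}. Other approaches include a
Hilbert system for a fragment of CTL$^*$~\cite{LL12} and a cyclic calculus for
the whole logic~\cite{ALM23}. None of these systems has strategy quantifiers.

\subsection{Games and Fixpoints}

Complete systems are known for ATL~\cite{GvD06}, for flat coalgebraic fixpoint
logics~\cite{SV18} and for coalitional goal assignments~\cite{EG22}. Their
languages do not allow arbitrary linear-time goals.

Our game is related to the decision procedures of Schewe~\cite{Sch08} and of
Mogavero et al.~\cite{MMPV17}. Merging younger runs into older ones goes back to
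McNaughton~\cite{McN66} and also underlies the compound semi-automata
of~\cite{Mos12}. Strengthening an eventuality by the negation of its context is
Kozen's method for the aconjunctive $\mu$-calculus~\cite{Koz83}, developed
further by Walukiewicz~\cite{Wal00}. Lemma~\ref{cycles} adapts that method to a
language with no fixpoint binders. The strengthening is written with chop, and
S8 and S9 take the place of fixpoint induction.

\section{Future Work}\label{future}

Our proof uses the fact that tasks can merge but never split along a branch. This
can fail when one quantifier prefix governs several goals, so larger fragments of
Strategy Logic need a further idea. We also do not know whether chop without
chop-star is enough for a finite system of this kind for ATL$^*$ or SL[1G].

\section*{Conclusions}

We have proved completeness of a finite list of schemes for one-goal strategic
reasoning with omega-regular interval goals. The system has neither auxiliary
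variables nor fixpoint rules. Its two principles about long-term play say that
strategies can be composed and repeated. The result supports Moszkowski's view
that intervals are useful for deduction even when the properties of interest are
point-based.

\end{document}
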